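\documentclass[11pt]{article}
\title{Snake reachability depends on the generating set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Reach}{Reach}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\maketitle
\begin{abstract}
A snake in a Cayley graph is a self-avoiding path of tiles in which consecutive tiles match. The reachability problem asks whether a given tileset has a snake joining two given vertices. It is known to be decidable on $\ZZ^2$ with the standard generators, and it has been open whether the decidability of a snake problem can depend on the generating set. We show that it can. Among Cayley graphs of torsion free groups containing $\ZZ^2$, reachability is decidable on exactly two: the square and triangular Cayley graphs of $\ZZ^2$. In particular, it is undecidable on $\ZZ^2$ with the moves of a chess king. It is also undecidable on every Cayley graph of the Klein bottle group, although one of these is the square grid.
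\end{abstract}

\section{Introduction}
\label{section:intro}
Let $G$ be a group with a finite symmetric generating set $S$ not containing the identity. Its Cayley graph has vertex set $G$ and an edge from $x$ to $xs$ for each $s\in S$. A \emph{tileset} for $(G,S)$ is a finite set $T$ with relations $R_s\subset T\times T$, one for each $s\in S$, such that $(t,t')\in R_s$ if and only if $(t',t)\in R_{s^{-1}}$. The relation $R_s$ says which tiles may sit at $x$ and $xs$. For instance, Wang tiles carry a color on each side $s\in S$, and $(t,t')\in R_s$ when side $s$ of $t$ and side $s^{-1}$ of $t'$ have the same color. The domino problem asks whether all of $G$ can be tiled.

\paragraph{Snakes (see \cite{ab}).} What happens if we only try to tile a path?

\begin{definition}
A \emph{$T$-walk} of length $n$ is a sequence $(x_0,t_0),\ldots,(x_n,t_n)$ in $G\times T$ such that, for each $i<n$, the step $s=x_i^{-1}x_{i+1}$ lies in $S$ and $(t_i,t_{i+1})\in R_s$. Its \emph{displacement} is $x_0^{-1}x_n$. It is a \emph{snake} if the $x_i$ are distinct.
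\end{definition}

These are the weak, undirected snakes of \cite{bs}. Subwalks, reversals and left translates of snakes are again snakes.

\subsection{The reachability problem.}
Since snakes may be translated, whether two vertices can be joined by a snake depends only on their relative position.

\begin{definition}
The \emph{reachability problem} $\Reach(G,S)$ takes as input a tileset $T$ and a word over $S$ representing some $g\in G$, and asks whether $T$ has a snake with displacement $g$.
\end{definition}

There are two companion problems. The infinite snake problem asks for a bi-infinite snake, and the ouroboros problem asks for one which closes up into a loop.

\paragraph{The two planar lattices.} Suppose $G$ is free abelian with basis $s,t$. We call $(G,S)$ the \emph{square lattice} if $S=\{s^{\pm1},t^{\pm1}\}$, and the \emph{triangular lattice} if $S=\{s^{\pm1},t^{\pm1},(st)^{\pm1}\}$. When either graph is drawn in $\RR^2$ with straight edges, edges meet only at vertices.

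\subsection{Known results}
Three questions arise at once.
\begin{itemize}
\item Which snake problems are decidable on the square lattice?
\item On which groups are they decidable?
\item Does the answer depend on the generating set?
\end{itemize}
Our theorems concern the last two.

\paragraph{Which snake problems are decidable on the square lattice?} The infinite snake and ouroboros problems are undecidable \cite{akkrs,kari}. Ebbinghaus proved that reachability is undecidable when the snake is confined to a half plane \cite{ebb}. In the whole plane, reachability is decidable. This was announced by Myers and proved by Etzion-Petruschka, Harel and Myers \cite{ehm}.

\paragraph{On which groups are they decidable?} Aubrun and Bitar \cite{ab} showed that all three problems are decidable on virtually free groups, for every generating set. They also proved the infinite snake and ouroboros problems undecidable on a class which includes the nilpotent groups that are not virtually cyclic, provided that a suitable element is added to the generating set. Bartholdi and Salo \cite{bs} constructed a group which is not virtually free and has decidable snake problem. Barbieri and Bitar \cite{bb} reduce the domino problem to a variant of the infinite snake problem whenever $(G,S)$ carries a suitable space-filling tileset.

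\paragraph{Does the answer depend on the generating set?} For the domino problem it does not (see \cite{ak}). The proof fails for snakes, because rewriting a self-avoiding path in new generators may create self-intersections. For this reason the undecidability results above are tied to particular generators, and Bartholdi and Salo stress that each snake problem depends a priori on $S$ \cite[\S2]{bs}. To our knowledge, no case of actual dependence was known.

\subsection{Generators and planarity}
Our first theorem shows that dependence already occurs on $\ZZ^2$, and says exactly when.

\begin{theorem}
\label{theorem:abelian}
Let $G$ be a finitely generated abelian group of rank at least $2$. Then $\Reach(G,S)$ is decidable if and only if $(G,S)$ is the square lattice or the triangular lattice.
\end{theorem}

So adding one diagonal to the standard generators of $\ZZ^2$ keeps the problem decidable, and adding the other makes it undecidable. For larger groups, no choice of generators helps.

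\begin{theorem}
\label{theorem:infinite}
If a finitely generated group $G$ contains $\ZZ^2$ as a subgroup of infinite index, then $\Reach(G,S)$ is undecidable for every $S$.
\end{theorem}

In the absence of torsion we obtain a complete classification.

\begin{theorem}
\label{theorem:torsionfree}
Let $G$ be a finitely generated torsion free group containing $\ZZ^2$. Then $\Reach(G,S)$ is decidable if and only if $(G,S)$ is the square lattice or the triangular lattice.
\end{theorem}

In every undecidable case, the problem stays undecidable for one fixed displacement $g$. The Klein bottle group contains $\ZZ^2$ with index $2$, and its standard Cayley graph is the square grid. Theorem \ref{theorem:torsionfree} therefore has the following consequence.

\begin{corollary}
The property of having decidable reachability problem for some generating set is not a commensurability or quasi-isometry invariant of finitely presented groups. It can differ between two groups with isomorphic unlabelled Cayley graphs.
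\end{corollary}

\paragraph{Remark.} We settle the dependence question for reachability only. We do not know the answer for the infinite snake problem or the ouroboros problem. Among groups containing $\ZZ^2$, our classification omits the nonabelian virtually $\ZZ^2$ groups with torsion.

\subsection{Organization.}
Section \ref{section:planar} proves decidability on the two planar lattices. Section \ref{section:automata} shows that a snake can compute, provided that we control how it begins. Section \ref{section:grids} gives a criterion under which the displacement alone forces a snake to begin correctly (Theorem \ref{theorem:criterion}). Section \ref{section:finding} checks this criterion in all remaining cases and deduces Theorems \ref{theorem:abelian}, \ref{theorem:infinite} and \ref{theorem:torsionfree}.

\subsection{Notation.}
Generating sets are finite, symmetric, and omit the identity. We write $|g|$ for word length, and we write $\ZZ^2$ additively. Two elements of a group are \emph{independent} if they form a basis of a subgroup isomorphic to $\ZZ^2$. We use Neumann's lemma \cite{neumann} in the following form: if a group is covered by finitely many cosets of subgroups, then it is covered by those cosets whose subgroups have finite index.

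\section{Reachability is decidable on the two planar lattices.}
\label{section:planar}

\begin{theorem}
\label{theorem:planar}
If $(\ZZ^2,S)$ is the square or triangular lattice, then $\Reach(\ZZ^2,S)$ is decidable.
\end{theorem}

The square case is the theorem of \cite{ehm}, to which we also credit the idea of comparing a shortest snake with its translates. We give one proof for both lattices. Fix a tileset $T$ and a target $v\in\ZZ^2$. The case $v=0$ is trivial, so assume $v\neq0$.

\paragraph{Chords.} Planarity enters only through a theorem of Hopf \cite{hopf}: if a compact connected set $Z\subset\RR^2$ meets $Z+nv$ for some integer $n\neq0$, then it meets $Z+v$.

\begin{lemma}
\label{lemma:chord}
If a snake has displacement $nv$ with $n\neq0$, then some subwalk of it, possibly reversed, has displacement $v$.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the edges of the snake. By Hopf's theorem, $Z$ meets $Z+v$. Both sets are unions of edges of a plane graph, so they share a vertex. Hence two vertices of the snake differ by $v$.
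\end{proof}

\begin{definition}
A $T$-walk with vertices $x_0,\ldots,x_n$ is a \emph{$v$-loop} if $x_0,\ldots,x_{n-1}$ are distinct modulo $v$ and $x_n-x_0$ is an odd multiple of $v$.
\end{definition}

\begin{lemma}
\label{lemma:loop}
There is a snake with displacement $v$ if and only if there is a $v$-loop.
\end{lemma}

\begin{proof}
A $v$-loop is a snake, and Lemma \ref{lemma:chord} extracts from it a snake with displacement $v$. Conversely, take a shortest snake with displacement $v$. If $x_j-x_i$ were a multiple of $v$ for some $i<j<n$, the multiple would be nonzero, and Lemma \ref{lemma:chord} would give a shorter such snake. So this snake is a $v$-loop.
\end{proof}

\paragraph{Cutting and pasting.} The group $\ZZ^2/\ZZ v$ has two ends, so a long $v$-loop must look the same at two cross sections, and we can remove what lies between them. This is the crossing sequence argument for two-way automata (cf.\ \cite{shep}). The same kind of surgery produces periodic configurations on groups with several ends \cite[\S2]{cohen}.

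Choose a homomorphism $\phi:\ZZ^2\to\ZZ$ with $\phi(v)=0$, together with a vector $u$ such that $\phi(u)=1$. Let $d$ be the index of $\ZZ v$ in $\ker\phi$, so that each level set of $\phi$ consists of $d$ classes modulo $v$. Put
$$m=\max_{s\in S}|\phi(s)|,\qquad B=\left(1+4md\,|S|\,|T|^2\right)^{2md}.$$

\begin{lemma}
\label{lemma:pump}
A shortest $v$-loop has length at most $(2B+1)d$.
\end{lemma}

\begin{proof}
Translate the loop so that $x_0=0$. Then $\phi(x_0)=\phi(x_n)=0$. It suffices to show that $\phi(x_i)\leq B$ for all $i$, since the same argument applies to $-\phi$ and each level contains at most $d$ of the vertices $x_0,\ldots,x_{n-1}$.

For $c\geq1$, say that step $i$ \emph{crosses} $c$ if exactly one of $\phi(x_i),\phi(x_{i+1})$ is at least $c$. Then $c-m\leq\phi(x_i)<c+m$, so at most $2md$ steps cross $c$. List these steps in order, recording for each the data
$$\big(x_i-cu \bmod 2v,\quad x_{i+1}-x_i,\quad t_i,\quad t_{i+1}\big).$$
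There are at most $B$ possible lists. If some $\phi(x_i)$ exceeds $B$, then two levels $1\leq c<c'\leq B+1$ have the same nonempty list.

Deleting the steps which cross $c$ divides the loop into subwalks $L_0,U_1,L_1,\ldots,U_k,L_k$, with $\phi<c$ on each $L_j$ and $\phi\geq c$ on each $U_j$. Doing the same at $c'$ gives $L'_0,U'_1,\ldots,U'_k,L'_k$. Starting from $0$, follow the tiles and steps of
$$L_0,\ U'_1,\ L_1,\ \ldots,\ U'_k,\ L_k,$$
joining consecutive pieces by the steps in the common list. Because the lists agree, the result is a $T$-walk. By induction along this walk, modulo $2v$ each $L_j$ keeps its old position and each $U'_j$ is translated by $-(c'-c)u$. We observe the following.
\begin{itemize}
\item The displacement is unchanged modulo $2v$, so it is an odd multiple of $v$.
\item Apart from the last one, the vertices are distinct modulo $v$. This is inherited among the pieces $L_j$, which lie in $\{\phi<c\}$, and among the translated pieces $U'_j$, which lie in $\{\phi\geq c\}$.
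\item The new walk is shorter. Otherwise no old vertex has $c\leq\phi<c'$, so the same steps cross $c$ and $c'$. The first entries of the two lists then differ, because $\phi(x_i-cu)\neq\phi(x_i-c'u)$.
\end{itemize}
This contradicts minimality.
\end{proof}

By Lemmas \ref{lemma:loop} and \ref{lemma:pump}, it is enough to examine the finitely many $T$-walks from $0$ of length at most $(2B+1)d$. This proves Theorem \ref{theorem:planar}.

\section{Automata and rectangles.}
\label{section:automata}
In this section we prepare the undecidability proof. It is convenient to describe snakes by automata.

\begin{definition}
An \emph{automaton} over $S$ is a finite directed graph whose edges, called transitions, are labelled by elements of $S$. A \emph{run} is a directed path in this graph, beginning and ending at any states. If its labels are $s_1,\ldots,s_n$, then its \emph{value} is $s_1\cdots s_n$ and its \emph{trace} from $x\in G$ is the path $x,xs_1,\ldots,xs_1\cdots s_n$. The run is \emph{self-avoiding} if these vertices are distinct.
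\end{definition}

\begin{lemma}
\label{lemma:automaton}
From an automaton $\cA$ over $S$ one can compute a tileset $T$ such that, for every $g\neq1$, the tileset $T$ has a snake with displacement $g$ if and only if $\cA$ has a self-avoiding run with value $g$ or $g^{-1}$.
\end{lemma}

\begin{proof}
Write $\ell(f)$ for the label of a transition $f$. The tiles are the pairs $(e,f)$ of consecutive transitions with $\ell(f)\neq\ell(e)^{-1}$, together with $(*,f)$ and $(f,*)$ for every transition $f$. For each transition $f$, allow a \emph{forward} move from any tile $(e,f)$ to any tile $(f,e')$ with step $\ell(f)$, and the opposite \emph{backward} move with step $\ell(f)^{-1}$.

A self-avoiding run $f_1,\ldots,f_n$ gives a snake with tiles $(*,f_1),(f_1,f_2),\ldots,(f_n,*)$, which we may reverse. Conversely, a forward move followed by a backward move returns to the previous vertex, and so does a backward move followed by a forward move. Hence the moves of a snake are all forward or all backward, and the snake or its reversal is the trace of a run.
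\end{proof}

If $S$ contains no involution, then $T$ is a set of Wang tiles. On the tile $(e,f)$, give side $\ell(f)$ the color $f$ and side $\ell(e)^{-1}$ the color $e$, and give each other side a color used nowhere else. So Theorem \ref{theorem:torsionfree} also holds when inputs are restricted to Wang tiles.

\paragraph{White rectangles.} Let $W$ be a finite set of square Wang tiles with a distinguished color, white. Say that $W$ \emph{tiles a white rectangle} if some nonempty rectangle has a tiling by $W$ whose boundary is entirely white. This property is undecidable, by the usual encoding of halting computations as framed space-time diagrams (see \cite{yang}).

Snakes with a prescribed first tile are known to give undecidable problems on the square lattice (see \cite{ehm,ab}). We need a version in which every incorrect computation repeats an \emph{edge}. The devices in the proof, a zigzag and bumps which encode colors, are standard (cf.\ \cite{ebb,akkrs}).

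\begin{lemma}
\label{lemma:machine}
Let $F\subset\ZZ^2$ be a finite set disjoint from the ray $\{0\}\times\ZZ_{\geq0}$, and let $P\in F$. From $W$ one can compute an automaton $\cB$ over the four unit vectors, with a state $q_0$, such that the following hold.
\begin{itemize}
\item[(a)] If $W$ tiles a white rectangle, then some self-avoiding run from $q_0$ has value $P$.
\item[(b)] If some run from $q_0$ has value in $F$, and its trace uses no undirected edge twice, then $W$ tiles a white rectangle.
\end{itemize}
\end{lemma}

\begin{proof}
Add two \emph{walls} $\lambda,\rho$ to the ordinary tiles of $W$. Each wall has its own new color, which it carries on its north and south sides. Number all colors $1,\ldots,k$. A \emph{row} is a word $\lambda t_1\cdots t_n\rho$ with $n\geq1$, in which the tiles $t_i\in W$ match horizontally and the west side of $t_1$ and the east side of $t_n$ are white.

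We draw a tile as a horizontal segment of length $w=4k+1$ with some detours. For $\epsilon\in\{0,1\}$ and $1\leq c\leq k$, \emph{slot} $(\epsilon,c)$ is the edge of the segment whose endpoints are at distances $2(\epsilon k+c)-1$ and $2(\epsilon k+c)$ from its left end. The slots are pairwise disjoint and miss the ends of the segment. An upward (or downward) \emph{bump} replaces a slot by the other three sides of the unit square above (or below) it. A tile $t$ in row number $j$ is drawn with
\begin{itemize}
\item an upward bump at slot $(j\bmod 2,\,c)$, where $c$ is the north color of $t$,
\item and a downward bump at slot $((j-1)\bmod 2,\,c)$ for every $c$ other than the south color of $t$.
\end{itemize}
Suppose a tile of row $j+1$ is drawn two units above a tile of row $j$. If their facing colors agree, the two drawings are disjoint. If not, they share an edge.

Choose $Y\geq2$ such that $F$ lies strictly below height $Y-1$. From $q_0$, the automaton $\cB$ proceeds in three phases.
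\begin{itemize}
\item First, it takes $Y$ steps north.
\item Second, it guesses and draws rows $0,1,2,\ldots$, taking two steps north between consecutive rows. Even rows are drawn from left to right and odd rows from right to left. The ordinary tiles of row $0$ must have white south sides.
\item Third, on completing an odd row whose ordinary tiles all have white north sides, it may enter a state in which it takes arbitrary steps.
\end{itemize}
This needs only finite memory, since $\cB$ never compares different rows.

For (b), take the trace from $0$. It stays on the ray during the first phase, and at height at least $Y-1$ during the second. So a run ending in $F$ reaches the third phase. No edge is repeated, so facing colors agree wherever a tile is drawn directly above another. Each row after the first begins above the last tile of the previous row and runs back over that row. If it were shorter, its final wall would lie above an ordinary tile. If it were longer, one of its ordinary tiles would lie above a wall. Both are color mismatches. So the rows are aligned and have equal length, and their ordinary tiles form a white rectangle.

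For (a), stack two copies of a white rectangle so that the number of rows is even, and let $\cB$ draw it. The drawings of the rows are disjoint, and the steps between rows occur at the ends of segments, away from all bumps. So the trace is self-avoiding. It lies in the union of the ray and the quadrant $\{x\geq0,\ y\geq Y-1\}$, and ends at a point $(0,y)$. The complement of this union is connected and contains both $(-1,y)$ and $P$. In the third phase we may therefore continue to $P$ without repeating a vertex.
\end{proof}

\section{Grids with a missing displacement.}
\label{section:grids}
Lemma \ref{lemma:machine} concerns runs from $q_0$, whereas a snake may begin with any tile. In this section we use the displacement to rule out every other beginning.

\paragraph{An example: the king's graph.} Let $G=\ZZ^2$ and let $S$ consist of the eight king moves. The diagonal moves span a copy of the square lattice on the vectors with even coordinate sum. Let $\cB$ run on this copy, and add a new state $\iota$ with a single horizontal transition to $q_0$. A run whose value has odd coordinate sum must use this transition. No transition enters $\iota$, so the run must begin there.

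\paragraph{The general case.} We replace the diagonal lattice by a periodic copy of the square lattice in which each vertex is enlarged to a connected set. This is related to the snake embeddings of \cite{ab}. What matters for us is the set of displacements which occur inside the copy.

\begin{definition}
\label{definition:grid}
A \emph{grid} in $(G,S)$ consists of independent elements $h_1,h_2$, generating a subgroup $H$, and a finite set $V\subset G$, such that
\begin{itemize}
\item $V$ spans a connected subgraph of the Cayley graph,
\item the translates $hV$, for $h\in H$, are pairwise disjoint,
\item and for $i=1,2$, some edge joins $V$ to $h_iV$.
\end{itemize}
Its set of displacements is $D=(HV)^{-1}(HV)=V^{-1}HV$. The grid is \emph{thin} if $D\neq G$.
\end{definition}

Note that $D=D^{-1}$. Swapping or inverting the $h_i$ gives another grid with the same $D$.

\begin{theorem}
\label{theorem:criterion}
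If $(G,S)$ has a thin grid, then there is a $g\in G$ for which no algorithm decides whether a given tileset has a snake with displacement $g$.
\end{theorem}

We first find long missing displacements which lie just one step outside $D$.

\begin{lemma}
\label{lemma:boundary}
For a thin grid, the set $SD\setminus D$ is infinite.
\end{lemma}

\begin{proof}
Fix $x\in V$ and put $H'=x^{-1}Hx$, so that $H'\subset D$. Choose $w\notin D$. Since $D$ is a finite union of cosets, so is $E=\{h\in H':wh\in D\}$, and $1\notin E$. If $H'\setminus E$ were finite, then $H'$ would be covered by the cosets in $E$ and finitely many points. Neumann's lemma would then give $E=H'$, which is false. So $H'\setminus E$ is infinite.

Write $w=s_r\cdots s_1$ with $s_i\in S$. For each $h\in H'\setminus E$, the sequence $h,\ s_1h,\ s_2s_1h,\ \ldots,\ wh$ begins in $D$ and ends outside it, so it contains an element of $SD\setminus D$. Each element of $G$ arises in this way from at most $r$ choices of $h$.
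\end{proof}

\paragraph{Proof of Theorem \ref{theorem:criterion}.} By Lemma \ref{lemma:boundary}, we may fix
$$g=sx^{-1}y\notin D,\qquad s\in S,\quad x\in V,\quad y\in HV,$$
with $|g|>1+\operatorname{diam}V$. Put $z=xs^{-1}$. Then $zg=y$, so $z\notin HV$. Since $z$ is adjacent to $V$ and $g$ is long, neither $zg$ nor $zg^{-1}$ lies in $V$.

Call $h_1^ih_2^jV$ the \emph{cell} $(i,j)$. Let $P$ be the cell containing $zg$. Let $F$ consist of $P$ and the cell containing $zg^{-1}$, if there is one. Then $F$ has at most two elements and omits $(0,0)$, so it misses one of the four coordinate rays. After swapping or inverting the $h_i$, we may assume that it misses $\{0\}\times\ZZ_{\geq0}$.

For $i=1,2$, fix an edge from some $a_i\in V$ to some $h_ib_i\in h_iV$, and let $s_i=a_i^{-1}h_ib_i\in S$. The $H$-translates of these two edges correspond bijectively to the edges of the square lattice of cells. All these choices depend only on $(G,S)$ and the grid.

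Given $W$, let $\cB$ be the automaton of Lemma \ref{lemma:machine}. Define an automaton $\cA$ over $S$ whose states are $\iota$ and the pairs $(q,p)$, where $q$ is a state of $\cB$ and $p\in V$. Its transitions are as follows.
\begin{itemize}
\item There is a transition from $\iota$ to $(q_0,x)$ labelled $s$.
\item For adjacent $p,p'\in V$, there is a transition from $(q,p)$ to $(q,p')$ labelled $p^{-1}p'$.
\item If $\cB$ has a transition from $q$ to $q'$ in the positive $i$th direction, there is a transition from $(q,a_i)$ to $(q',b_i)$ labelled $s_i$.
\item If $\cB$ has a transition from $q$ to $q'$ in the negative $i$th direction, there is a transition from $(q,b_i)$ to $(q',a_i)$ labelled $s_i^{-1}$.
\end{itemize}
Consider a run beginning at $(q,p)$, and take its trace from $p$. By induction, the trace is at a point of $Hp'$ whenever the state is $(q',p')$. Moreover, the successive cells visited form the trace of a run of $\cB$ from $q$. We claim that $\cA$ has a self-avoiding run with value $g^{\pm1}$ if and only if $W$ tiles a white rectangle.

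Suppose there is such a run. If it began at a state $(q,p)$, its trace from $p$ would stay in $HV$, and its value would lie in $D$. So it begins at $\iota$. Its trace from $z$ enters the cell $(0,0)$ in state $(q_0,x)$ and ends at $zg^{\pm1}$, hence in a cell belonging to $F$. The trace repeats no edge of the Cayley graph, so the corresponding run of $\cB$ repeats no edge of the square lattice. By Lemma \ref{lemma:machine}(b), $W$ tiles a white rectangle.

Conversely, suppose that $W$ tiles a white rectangle, and take the run of $\cB$ given by Lemma \ref{lemma:machine}(a). Step from $z$ to $x$ and follow this run from cell to cell, using a simple path inside each cell and finishing at $y$. The cells visited are disjoint and do not contain $z$. So this is the trace of a self-avoiding run of $\cA$, and its value is $z^{-1}y=g$.

This proves the claim. By Lemma \ref{lemma:automaton}, we can compute from $W$ a tileset which has a snake with displacement $g$ exactly when $W$ tiles a white rectangle. \qed

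\section{Finding thin grids.}
\label{section:finding}
We now prove the main theorems. By Theorems \ref{theorem:planar} and \ref{theorem:criterion}, it remains to find thin grids in three settings:
\begin{itemize}
\item abelian groups, apart from the two planar lattices,
\item groups containing $\ZZ^2$ with infinite index,
\item and the Klein bottle group.
\end{itemize}

\paragraph{Proof of Theorem \ref{theorem:abelian}.} Since $G$ has rank at least $2$, the set $S$ contains an independent pair $s,t$. Any such pair, with $V=\{1\}$, is a grid with $D=\langle s,t\rangle$. If there is no thin grid, then every independent pair in $S$ generates $G$. In particular, $G$ is free abelian with basis $s,t$.

Let $s^mt^n\in S$. Pairing this element with $s$ shows that $n\in\{0,\pm1\}$, and pairing it with $t$ shows that $m\in\{0,\pm1\}$. The elements $st$ and $st^{-1}$ generate a subgroup of index $2$, so they do not both lie in $S$. After replacing $t$ by $t^{-1}$ if necessary, $(G,S)$ is the square or triangular lattice. \qed

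\paragraph{Proof of Theorem \ref{theorem:infinite}.} Let $H_0\cong\ZZ^2$ have infinite index in $G$. It acts freely on the Cayley graph by left multiplication, and it inverts no edge because it is torsion free. Lift a spanning tree of the quotient graph to a tree $\tau$. The $H_0$-translates of $\tau$ partition $G$.

As the Cayley graph is connected, the elements $h\in H_0$ for which an edge joins $\tau$ to $h\tau$ generate $H_0$. Choose independent $h_1,h_2$ among them, with edges from $a_i\in\tau$ to $h_ib_i\in h_i\tau$. Let $V$ be the vertex set of a finite subtree of $\tau$ containing $a_1,b_1,a_2,b_2$. This is a grid. Its set $D$ is a finite union of cosets of subgroups of infinite index, so $D\neq G$ by Neumann's lemma. \qed

\subsection{The Klein bottle group.}
Let $K=\langle a,b\mid bab^{-1}=a^{-1}\rangle$. Write $(x,y)$ for $a^xb^y$, so that
$$(x,y)(x',y')=\big(x+(-1)^yx',\ y+y'\big).$$
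Call $(x,y)$ even or odd according to the parity of $y$. The even elements form a subgroup $H_0\cong\ZZ^2$, which acts on the left by translations of the coordinates. Two elements $(x,2m)$ and $(x',2m')$ are independent when the determinant $xm'-x'm$ is nonzero, and they generate $H_0$ when it is $\pm1$. We first reduce to two generating sets.

\begin{lemma}
\label{lemma:reduce}
If $(K,S)$ has no thin grid, then after applying an automorphism of $K$, the set $S$ contains $\{a,b\}$ or $\{b,ab\}$.
\end{lemma}

\begin{proof}
The set $S$ contains an odd element $s$. Using an automorphism $a\mapsto a$, $b\mapsto a^cb$, and inverting $s$ if necessary, we may assume that $s=(0,k)$ with $k>0$. Let $V=\{1,s\}$. Its $H_0$-translates are disjoint, and an edge joins $V$ to $hV$ for every $h$ in
$$\Sigma=\{u,\ sus^{-1}:u\in S\text{ even}\}\cup\{us^{-1}:u\in S\text{ odd}\}.$$
So each independent pair in $\Sigma$ gives a grid, and for this grid $D\cap H_0=H\cup s^{-1}Hs$. A group is never the union of two proper subgroups. As there is no thin grid, every independent pair in $\Sigma$ therefore generates $H_0$.

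Since $S$ generates $K$, it contains some $u=(\epsilon,l)$ with $\epsilon\neq0$. Hence $\Sigma$ contains an element with first coordinate $\epsilon$. It also contains $s^{-2}=(0,-2k)$. These two have determinant $\pm k\epsilon$, so $s=b$ and $\epsilon=\pm1$. Using the automorphism $a\mapsto a^{-1}$, $b\mapsto b$, we may assume that $\epsilon=1$.
\begin{itemize}
\item If $l$ is even, then $\Sigma$ contains $(1,l)$ and $(-1,l)$, whose determinant $l$ is even. So $l=0$ and $u=a$.
\item If $l$ is odd, then $u^{-1}=(1,-l)$, and $\Sigma$ contains $(1,l-1)$ and $(1,-l-1)$, whose determinant is $-l$. So $l=\pm1$, and $ab$ is $u$ or $u^{-1}$.\qedhere
\end{itemize}
\end{proof}

Each of these two pairs generates $K$ and has the square grid as its Cayley graph. Right multiplication, however, moves even and odd vertices by different vectors. This is what lets us escape Hopf's theorem.

\begin{proposition}
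\label{proposition:klein}
For every $S$, the pair $(K,S)$ has a thin grid.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:reduce} there are two cases to consider. In each we give a grid and an element $g$ such that $p$ and $pg$ never both lie in $HV$. This says precisely that $g\notin D$.

\medskip
\noindent\textbf{The case $a,b\in S$.} Points at unit distance in the coordinates $(x,y)$ are adjacent. Take $h_1=(4,-4)$, $h_2=(0,8)$, and
$$C=\{(1,1),(2,1),(2,2),(3,2)\},\qquad V=C\cup\{(0,y):0\leq y\leq7\}.$$
The edges from $(3,2)$ to $(4,2)$ and from $(0,7)$ to $(0,8)$ make this a grid. The set $HV$ consists of the columns $x\equiv0\pmod4$ and the $H$-translates of $C$. Its points with $x\equiv1\pmod 4$ are odd, and those with $x\equiv3\pmod 4$ are even.

Let $g=a^3b$. Of the two points $p$ and $pg$, one is even and one is odd, and the odd one is obtained from the even one by adding $(3,\pm1)$. Suppose that both lie in $HV$.
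\begin{itemize}
\item Neither lies on a column, since the other would be odd with $x\equiv3$ or even with $x\equiv1$.
\item They do not lie in the same translate of $C$, since no odd point of $C$ is to the right of an even one.
\item They do not lie in different translates of $C$, since such points differ by at least $6$ horizontally or at least $3$ vertically.
\end{itemize}
This is a contradiction.

\medskip
\noindent\textbf{The case $b,ab\in S$.} We use the coordinates
$$[\xi,\eta]=\big[\lceil y/2\rceil-x,\ \lfloor y/2\rfloor+x\big],$$
which identify $K$ with $\ZZ^2$ as a set and satisfy $\xi+\eta=y$. At an even point, right multiplication by $b$ adds $[1,0]$, and right multiplication by $ab$ adds $[0,1]$. At an odd point the roles are exchanged. So points at unit distance are again adjacent. The subgroup $H_0$ acts by the translations with even coordinate sum. Take $h_1=[6,-6]$, $h_2=[0,12]$, and
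$$C=\{[1,0],[2,0],[2,-1],[3,-1],[4,-1],[4,-2],[5,-2]\},\qquad V=C\cup\{[0,\eta]:0\leq\eta\leq11\}.$$
The edges from $[5,-2]$ to $[6,-2]$ and from $[0,11]$ to $[0,12]$ make this a grid. The set $HV$ consists of the columns $\xi\equiv0\pmod6$ and the $H$-translates of $C$. Its points with $\xi\equiv\pm1\pmod 6$ are odd, and those with $\xi\equiv3\pmod 6$ are even.

Let $g=ab^4$. Then $pg$ has the same parity as $p$. It equals $p+[1,3]$ if $p$ is even, and $p+[3,1]$ if $p$ is odd. Suppose that both points lie in $HV$.
\begin{itemize}
\item Neither lies on a column, since the other would be even with $\xi\equiv\pm1$ or odd with $\xi\equiv3$.
\item They do not lie in the same translate of $C$, since no point of $C$ exceeds another in both coordinates.
\item They do not lie in different translates of $C$, since such points differ by at least $8$ horizontally or at least $4$ vertically.
\end{itemize}
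This is again a contradiction.
\end{proof}

\paragraph{Proof of Theorem \ref{theorem:torsionfree}.} If $G$ contains $\ZZ^2$ with infinite index, apply Theorem \ref{theorem:infinite}. Otherwise $G$ is torsion free and virtually $\ZZ^2$, so it is $\ZZ^2$ or $K$ by the classification of two-dimensional Bieberbach groups. The first case is covered by Theorem \ref{theorem:abelian}, and the second by Proposition \ref{proposition:klein} and Theorem \ref{theorem:criterion}. \qed

\end{document}
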